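# Finite groups with many conjugacy classes of $p$-elements: beyond one half

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tong-Viet described the finite groups with at least $|P|/2$ conjugacy classes of $2$-elements, where $P$ is a Sylow $2$-subgroup. We determine all finite groups with more than $|P|/4$ such classes. For odd $p$, we show that more than $(p+3)|P|/p^3$ classes of $p$-elements force the Sylow normalizer to control fusion, and that this bound is sharp. For sets of primes, we lower the Hung–Maróti–Martínez threshold for nilpotent Hall subgroups to one that is sharp for every pair of primes, without using the classification of finite simple groups.

## 1. Introduction

All groups are finite. For a set of primes $\pi$, let $k_\pi(G)$ be the number of conjugacy classes of $\pi$-elements of $G$. Put $d_\pi(G)=k_\pi(G)/|G|_\pi$ and $d(G)=k(G)/|G|$. We write $\mathrm{Aut}_G(H)=N_G(H)/C_G(H)$. A $2$-group has *maximal class* if it is dihedral, semidihedral or generalized quaternion of order at least $8$.

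### Previous results

Maróti and Nguyen [MN] proved that $d_\pi(G)>5/8$ forces an abelian Hall $\pi$-subgroup. The strongest later results known to us are the following, where $p=\min\pi$.

* Tong-Viet [TV, Theorems A, B] proved that $d_2(G)>1/2$ if and only if $G$ is $2$-nilpotent and its Sylow $2$-subgroup $P$ has $d(P)>1/2$. He also described the groups with $d_2(G)=1/2$.
* For odd $p$, he proved that $d_\pi(G)>(p+1)/(2p)$ forces a normal $\pi$-complement and an abelian Hall $\pi$-subgroup, and he treated equality for $\pi=\{p\}$ [TV, Theorems D–F]. His proofs use the classification of finite simple groups (CFSG).
* Hung, Maróti and Martínez [HMM] proved that $d_\pi(G)>1/p$ forces a nilpotent Hall $\pi$-subgroup. For odd $p$ their proof uses CFSG.

### New results

Our main theorem lowers the threshold in Tong-Viet's Theorem A from $1/2$ to $1/4$ and remains an equivalence.

**Theorem 1.** *Let $P\in\mathrm{Syl}_2(G)$, $L=O^2(G)$, $H=P\cap L$, $h=|H|$ and $X=G/L$. Then $k_2(G)>|P|/4$ if and only if one of the following holds. The value of $d_2(G)$ is then as shown.*

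| | Condition | $d_2(G)$ |
|---|---|---|
| (1) | $h=1$ and $d(P)>1/4$ | $d(P)$ |
| (2) | $h=4$ and $X'$ has order at most $2$ | $d(X)/2$ |
| (3) | $H\cong D_8$ or $Q_8$, and $X$ is abelian | $\frac14+2^{-n}$ for some $n\ge3$ |
| (4) | $H$ has maximal class, $h\ge16$, and $P$ has an abelian subgroup of index $2$ | $\frac14+\frac1h$ |
| (5) | $P$ is abelian, $h\ge16$, and $\mathrm{Aut}_G(H)\cong C_3$ | $\frac13+\frac2{3h}$ |
| (6) | $H$ and $X$ are abelian, $h=16$, and $\mathrm{Aut}_G(H)\cong S_3$ | $\frac9{32}$ |

In particular, $d_2(G)=1/2$ if and only if $h=4$ and $X$ is abelian.

**Corollary 2.** *The values greater than $1/4$ taken by $d_2$ on groups that are not $2$-nilpotent are exactly*
$$\tfrac14+2^{-n}\quad(n\ge2)\qquad\text{and}\qquad\tfrac13+\tfrac23\,4^{-n}\quad(n\ge1).$$
*For such a group, $L/O_{2'}(L)$ is $H\rtimes C_3$ with $H$ abelian, or is $\mathrm{SL}_2(3)$, or has a normal subgroup of odd index isomorphic to one of:*

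* *$\mathrm{PSL}_2(q)$ or $\mathrm{SL}_2(q)$ with $q\ge5$ odd;*
* *$\mathrm{PSL}_3(q)$ with $q\equiv3\pmod 4$, or $\mathrm{PSU}_3(q)$ with $q\equiv1\pmod 4$;*
* *$A_7$, $2{\cdot}A_7$ or $M_{11}$.*

A group is $p$-nilpotent exactly when a Sylow $p$-subgroup $P$ controls its own fusion. For odd $p$, control by $N_G(P)$ persists down to a threshold of order $1/p^2$.

**Theorem 3.** *Let $p$ be odd and $P\in\mathrm{Syl}_p(G)$.*

*(a) If $d_p(G)>(p+3)/p^3$, then every conjugation map between subgroups of $P$ is induced by an element of $N_G(P)$. In particular $k_p(G)=k_p(N_G(P))$.*

*(b) If $P$ is nonabelian and $d_p(G)>(p+1)(p^2+p-1)/(2p^4)$, then $G$ is $p$-nilpotent.*

*Both bounds are sharp for every odd $p$.*

For primes $p<q$ put
$$\beta(2,q)=\frac{q+3}{4q},\qquad \beta(p,q)=\frac{p+q}{2pq}\quad(p\text{ odd}).$$

**Theorem 4.** *Let $p<q$ be the two smallest primes in $\pi$. If $d_\pi(G)>\beta(p,q)$, then $G$ has a nilpotent Hall $\pi$-subgroup. The bound is sharp for every set $\pi=\{p,q\}$.*

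We have $\beta(2,3)=1/2$, and $\beta(p,q)<1/p$ in all other cases. So Theorem 4 strengthens the criterion of [HMM].

**Corollary 5.** *Let $\pi$ be a set of odd primes. Then $d_\pi(G)>1/2$ if and only if $G$ has an abelian Hall $\pi$-subgroup $H$ with $|\mathrm{Aut}_G(H)|\le2$. In that case*
$$d_\pi(G)=\frac12+\frac1{2|G'|_\pi}.$$

This contains [TV, Theorems D, E], since $d_\pi(G)>(p+1)/(2p)$ forces $|G'|_\pi=1$.

Theorem 1 uses [TV, Theorem A] and, in one step, CFSG. Theorems 3 and 4 and Corollary 5 do not use CFSG.

## 2. Counting lemmas

We use the following facts freely.

* $d_\pi(G)\le d_\pi(N)d_\pi(G/N)$ for $N\trianglelefteq G$ [FG, Lemma 2.3].
* $d_\pi(G)\le d_\mu(G)\le1$ for $\mu\subseteq\pi$ [MN, Proposition 5].
* $d_p(G)=d_p(G/N)$ if $N$ is a normal $p'$-subgroup [TV, Lemma 2.8].
* $d_p(G)\le d_p(M)$ if $M$ contains a Sylow $p$-subgroup, and $d(G)\le d(Y)$ for every section $Y$ of $G$.

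For a $p$-group $P$, summing the squares of the character degrees gives
$$d(P)\le \frac1{p^2}+\frac{1-p^{-2}}{|P'|}.\tag{2.1}$$
So $d(P)\le c_p:=(p^2+p-1)/p^3$ if $P$ is nonabelian. For $p=2$, we have $d(P)>1/2$ exactly when $|P'|\le2$, and then $d(P)=(1+4^{-j})/2$ for some $j\ge0$ (see [TV, Lemma 2.7]).

**Lemma 2.1.** *Let $P\in\mathrm{Syl}_p(G)$ and let $W$ be a $p'$-subgroup of $N_G(P)$. Then*
$$k_p(G)\le\frac1{|W|}\sum_{w\in W}k(C_P(w)).$$

*Proof.* The left side is at most the number of $W$-orbits on the classes of $P$. By Glauberman's lemma on coprime action, $w$ fixes exactly $k(C_P(w))$ of these classes. ∎

If $w\in N_G(P)$ is an $s$-element for a prime $s\ne p$, then counting its orbits on $P$ gives
$$|P:C_P(w)|\equiv1\pmod s.\tag{2.2}$$

The next statement is contained in [TV, Theorem D]. We give a proof without CFSG.

**Lemma 2.2.** *If $p$ is odd and $G$ is not $p$-nilpotent, then $d_p(G)\le(p+1)/(2p)$.*

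*Proof.* If $P$ is nonabelian, use $c_p<1/2$. Otherwise $N_G(P)$ acts nontrivially on $P$ by Burnside's theorem. It then fixes at most $|P|/p$ elements, so it has at most $|P|(p+1)/(2p)$ orbits. ∎

**Lemma 2.3.** *Let $V$ be an abelian normal $p$-subgroup of $G$. Then*
$$k_p(G)\le\sum_\lambda k_p(G_\lambda/V),$$
*where $\lambda$ runs over representatives of the $G$-orbits on $\mathrm{Irr}(V)$. Equality holds if $G$ splits over $V$.*

*Proof.* Let $\bar x=xV$ be a $p$-element of $G/V$, with centralizer $C$. The classes of $G$ above the class of $\bar x$ correspond to the $C$-orbits on the $V$-classes in $xV$. These $V$-classes are parametrized by $M=V/[V,x]$, and $C$ acts on them by affine maps.

An element $c\in C$ therefore has either $0$ or $|C_M(c)|$ fixed points, and always the latter in the split case. Also, $|C_M(c)|$ is the number of characters of $V$ fixed by both $\bar x$ and $c$.

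Average over $c$ and sum over the classes of $\bar x$. This bounds $k_p(G)$ by the number of orbits on pairs $(\bar x,\lambda)$ with $\bar x$ a $p$-element fixing $\lambda$, which is the stated sum. ∎

Now let $L\trianglelefteq G$ with $X=G/L$ a $2$-group. For $a\in X$, let $\Omega_a$ be the set of $L$-classes of $2$-elements in the coset $a$. If $b\in X$ commutes with $a$, let $n(a,b)$ be the number of fixed points of $b$ on $\Omega_a$. The next lemma is a variant of the coset counting in [FG, §2].

**Lemma 2.4.** *We have $n(a,b)=n(b,a)$. In particular, $|\Omega_a|$ is the number of fixed points of $a$ on $\Omega_1$. If $X$ is abelian, then $|L|_2\,d_2(G)$ is the mean of $n$ on $X\times X$.*

*Proof.* The number of commuting pairs $(x,g)$, with $x\in a$ a $2$-element and $g\in b$, is $|L|\,n(a,b)$. Split $g$ into its $2$-part $y$ and its odd part $z\in L$. We are then counting pairwise commuting triples $(x,y,z)$ with $x\in a$ and $y\in b$ both $2$-elements and $z$ of odd order. This count is symmetric in $a$ and $b$. The last assertion is the orbit-counting lemma. ∎

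## 3. Groups with no subgroup of index 2

If $L=O^2(L)$ has an abelian Sylow $2$-subgroup $H$, then $C_H(N_L(H))=1$ by transfer. If also $|\mathrm{Aut}_L(H)|=3$, then $|H|$ is a power of $4$, and $k_2(L)=(|H|+2)/3$ by Burnside's fusion lemma.

**Proposition 3.1.** *Let $L=O^2(L)$ and $H\in\mathrm{Syl}_2(L)$, and suppose $d_2(L)>1/4$. Then $H=1$, or $H$ is abelian with $|\mathrm{Aut}_L(H)|=3$, or $H$ has maximal class.*

*Proof.* Let $L$ be a counterexample of least order. Then $O_{2'}(L)=1$. If $H$ is nonabelian, two facts are available:

(i) $|H:H'|\ge8$, by Taussky's theorem [Hu, III.11.9].

(ii) No element of $N_L(H)$ induces an automorphism $w$ of order $3$ with $|H:C_H(w)|\ge16$. Otherwise Lemma 2.1 would give $d_2(L)\le\frac13(\frac58+\frac2{16})=\frac14$.

Let $N$ be a minimal normal subgroup of $L$. The conclusion holds for $L/N$.

**Case $|N|=2$.** By transfer, $N\le Z(L)\cap L'\cap H\le H'$, so $H$ is nonabelian. By (i), $H/N$ does not have maximal class. Hence $H/N$ is abelian of order at least $16$, and some $3$-element of $N_L(H)$ induces a fixed-point-free automorphism of order $3$ on it. Its cube centralizes $H/N$ and $N$, hence $H$. This contradicts (ii).

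**Case $|N|=4$.** Here $C=C_L(N)$ has index $3$, and Lemma 2.3 gives
$$1<4d_2(L)\le d_2(L/N)+d_2(C/N).$$
If $L/N$ has even order, then $d_2(L/N)\le1/2$ by [TV, Theorem A], so $C/N$ is $2$-nilpotent by the same theorem. This last conclusion is trivial if $L/N$ has odd order.

Since $N\le Z(C)$ and $O_{2'}(C)=1$, we get $C=H$. Thus $L=H\rtimes\langle w\rangle$ with $w$ of order $3$ and $H=[H,w]$. As $L$ is a counterexample, $H$ is nonabelian. Since $w$ is fixed-point-free on $H/H'$, (i) gives $|H:H'|\ge16$, contradicting (ii).

**Case $N$ abelian of order at least $8$.** Every orbit of nontrivial characters spans the irreducible module $\mathrm{Irr}(N)$. Subgroups of $S_4$ have no irreducible $\mathbb F_2$-module of dimension greater than $2$, so these orbits have length at least $5$. By Lemma 2.3,
$$d_2(L)\le\frac{1+\lfloor(|N|-1)/5\rfloor}{|N|}\le\frac14,$$
a contradiction.

**Case $N=S^t$ with $S$ nonabelian simple.** We have $d_2(S)\le1/2$ by [TV, Theorem A], and $1/4<d_2(S)^td_2(L/N)$. So $t=1$ and $L/N$ is $2$-nilpotent, hence of odd order. Thus $H\le S$ and $d_2(S)>1/4$.

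We use CFSG to show that $H$ is a Klein four-group, dihedral or semidihedral. This is the final contradiction. See [GLS] and [At] for the standard facts about simple groups.

*Two excluded sections.* The group $S$ involves no extension $2^3.\mathrm{GL}_3(2)$ with the natural action. Nor does it involve $2^4{:}A_5$, where $2^4$ is the deleted permutation module. Indeed, their Sylow $2$-subgroups have order $64$, and Lemma 2.3 bounds the class numbers of these by
$$5+5+4+2=16\qquad\text{and}\qquad4+4+2+2+2+1+1=16.$$

*Alternating groups.* For $n\ge8$, $A_n$ contains $\mathrm{AGL}_3(2)$. For $n\le7$, $H$ is a four-group or dihedral.

*Sporadic groups and the Tits group.* Except for $M_{11}$ and $J_1$, these satisfy $k(S)\le|S|_2/4$ [At]. The group $M_{11}$ has semidihedral Sylow $2$-subgroups, and $d_2(J_1)=2/8$.

*Lie type in odd characteristic.* Unless $S$ is $\mathrm{PSL}_2(q)$, $\mathrm{PSL}_3^\epsilon(q)$ (linear or unitary) or ${}^2G_2(q)$, it involves $\Omega_5(q)$ or $G_2(q)$. The first contains the monomial group $2^4{:}A_5$, and the second contains $2^3{\cdot}\mathrm{GL}_3(2)$ [K]. Also $d_2({}^2G_2(q))=2/8$.

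The groups $\mathrm{PSL}_2(q)$, and $\mathrm{PSL}_3^\epsilon(q)$ with $q\equiv-\epsilon\pmod4$, have Sylow $2$-subgroups of the required form.

For $\mathrm{PSL}_3^\epsilon(q)$ with $m=(q-\epsilon)_2\ge4$, we have $|H|=2m^2$. We may count classes in $\mathrm{SL}_3^\epsilon(q)$, where semisimple classes are determined by their eigenvalues. There are $(m^2+3m+2)/6$ classes whose eigenvalues are all $m$-th roots of unity. The other $m/2$ classes of $2$-elements have eigenvalues $\alpha,\alpha^{\epsilon q},\alpha^{-1-\epsilon q}$ with $\alpha$ of order $2m$. The total is at most $m^2/2=|H|/4$.

*Lie type in characteristic $2$.* For $q>2$, the groups $\mathrm{PSL}_2(q)$, $\mathrm{Sz}(q)$ and $\mathrm{PSU}_3(q)$ have respectively $2$, $4$ and at most $5$ classes of $2$-elements. Their Sylow $2$-subgroups have orders $q$, $q^2$ and $q^3$. Only $\mathrm{PSL}_2(4)$ survives. The groups $\mathrm{PSL}_3(2)$, $\mathrm{Sp}_4(2)'$, $G_2(2)'\cong\mathrm{PSU}_3(3)$ and ${}^2F_4(2)'$ were treated above.

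Every remaining $S$ has a nonsolvable proper parabolic subgroup $R$. It has odd index, and $F^*(R)=O_2(R)$. Then $K=O^2(R)$ is nonsolvable, $F^*(K)=O_2(K)$ and $d_2(K)>1/4$. By minimality, a Sylow $2$-subgroup of $K$ is abelian or of maximal class. In the first case it equals $O_2(K)$. In the second, $O_2(K)$ is $2$-generated, so $K/O_2(K)$ embeds in $\mathrm{GL}_2(2)$. Either way $K$ is solvable, a contradiction. ∎

We also need the following well-known fusion pattern.

**Lemma 3.2.** *Let $L=O^2(L)$ have a Sylow $2$-subgroup $H$ of maximal class and order $h$. Let $A$ be a cyclic subgroup of index $2$ in $H$. The classes of $2$-elements of $L$ correspond bijectively to the $H$-classes in $A$. Hence $k_2(L)=h/4+1$.*

*Proof.* Two $L$-conjugate elements of $A$ generate the same subgroup $Y\trianglelefteq H$. Since $\mathrm{Aut}(Y)$ is a $2$-group, $N_L(Y)=C_L(Y)H$. So they are $H$-conjugate.

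Let $x\in H\setminus A$, so that $x$ has order $2$ or $4$. If $H$ is semidihedral and $x$ has order $4$, let $M$ be the dihedral maximal subgroup of $H$. Otherwise let $M=A$. Every conjugate of $x^2$ in $H$ lies in $M$. The transfer $L\to H/M$ is trivial, and evaluating it at $x$ shows that $x$ has a conjugate in $M$. That conjugate lies in $A$.

Finally, $|Z(H)|=2$, so $A$ contains $2+(h/2-2)/2$ classes of $H$. ∎

## 4. Proof of Theorem 1

If $h=1$, then $d_2(G)=d(P)$. So let $h>1$. If $d_2(G)>1/4$, Proposition 3.1 shows that one of the following holds:

(α) $H$ is abelian and $|\mathrm{Aut}_L(H)|=3$;

(β) $H$ has maximal class.

Each of (2)–(6) also implies (α) or (β). For (2), use Burnside's theorem. For (5) and (6), note that $\mathrm{Aut}_L(H)$ has odd order and $2$-power index in $\mathrm{Aut}_G(H)$. So we may assume (α) or (β).

Suppose $h\ge8$ and $X$ is nonabelian. Then none of (2)–(6) holds, and $d_2(G)\le d_2(L)d(X)\le\frac38\cdot\frac58<\frac14$. So we also assume that **$X$ is abelian whenever $h\ge8$**.

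### 4.1. $H$ is abelian

Put $M=N_G(H)$ and $L_0=N_L(H)$, so that $M/L_0\cong X$. By Burnside's lemma, the classes of $2$-elements of $L_0$ and of $L$ correspond $X$-equivariantly. By Lemma 2.4, the sets $\Omega_a$ for $(M,L_0)$ and for $(G,L)$ have equal size. The natural map between them is onto, because every $2$-element of $G$ is $L$-conjugate into $P$. It is therefore an equivariant bijection, and $k_2(G)=k_2(M)$.

Factor out $O_{2'}(C_L(H))$ and apply the Frattini argument. We may then assume
$$G=H\rtimes D,\qquad D=W\rtimes X,$$
where $W=\langle w\rangle$ has order $3$ and is fixed-point-free on $H$.

A nontrivial $\lambda\in\mathrm{Irr}(H)$ has a $D$-orbit of length $3s_\lambda$, and $D_\lambda$ is isomorphic to a subgroup of index $s_\lambda$ in $X$. Also $k_2(D)=k(X)$.

If $h=4$, Lemma 2.3 gives $k_2(G)=2k(X)$. So $d_2(G)=d(X)/2$, which yields (2).

Let $h\ge16$, and let $u$ be the number of orbits of length $3$. Summing over the orbits of nontrivial characters, Lemma 2.3 gives
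$$h\,d_2(G)=1+\sum_\lambda\frac1{s_\lambda}\le1+u+\frac{h-1-3u}{12}.\tag{4.1}$$
Thus $d_2(G)>1/4$ requires $9u+11>2h$. Let $F$ be the group of $X$-fixed characters of $H$, and put $c=|F|$.

*Suppose $X$ centralizes $W$.* Then $F$ is $W$-invariant and $c=3u+1$. If $c<h$, then $c\le h/4$, and $9u+11=3c+8\le2h$. The case $c=h$ is exactly (5), and there (4.1) gives $h\,d_2(G)=(h+2)/3$.

*Suppose $X$ does not centralize $W$.* Then $\langle X,X^w\rangle\ge W$, so $F\cap F^w=1$. Hence $c=u+1$ and $c^2\le h$. The inequality $9c+2>2h\ge\max(32,2c^2)$ forces $c=4$ and $h=16$. Then $\mathrm{Irr}(H)=F\times F^w$ is centralized by $C_X(W)$, so (6) holds.

Conversely, assume (6). Then $X$ acts on $H$ through an involution $x$ inverting $W$. The kernel $I$ of $\lambda\mapsto\lambda\lambda^x$ satisfies $I\cap I^w=1$, so $|I|\le4$. The image lies in $F$, so $c=4$. The nontrivial orbits therefore have lengths $3,3,3,6$, and (4.1) gives $d_2(G)=9/32$.

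### 4.2. $H$ is nonabelian of order 8

The three members of $\Omega_1$ consist of elements of orders $1$, $2$ and $4$, so $X$ fixes each of them. Hence $|\Omega_a|=3$ for all $a$. The $2$-group $X$ has three orbits on $\Omega_a$ if it acts trivially, and two otherwise.

By Lemma 2.4, $X$ acts trivially on $\Omega_a$ if and only if $a$ acts trivially on every $\Omega_b$. These elements $a$ form a subgroup $X_0$. Thus $k_2(G)=2|X|+|X_0|$, which gives (3).

### 4.3. $H$ has maximal class and $h\ge16$

Let $A$ be the cyclic subgroup of index $2$ in $H$. It is the only abelian subgroup of that index. Fix $t\in H\setminus A$ and put $B=C_P(A)$, so that $B\cap H=A$. Then $P$ has an abelian subgroup of index $2$ if and only if $P=HB$ and $B$ is abelian.

*Suppose $P\ne HB$.* An element of $P\setminus HB$ sends no generator $g$ of $A$ to $g$ or $g^t$. By Lemma 3.2, it moves the $h/8$ members of $\Omega_1$ that contain generators of $A$. So $n(a,b)\le h/8+1$ unless both $a$ and $b$ lie in the proper subgroup $BL/L$ of $X$. Therefore
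$$h\,d_2(G)\le\tfrac14\left(\tfrac h4+1\right)+\tfrac34\left(\tfrac h8+1\right)<\tfrac h4.$$

*Suppose $P=HB$.* Then $X$ acts trivially on $\Omega_1$, so $|\Omega_a|=h/4+1$ for all $a$.

**Claim.** *Let $y_0\in B$. If $y,y'\in Ay_0$ are $L$-conjugate, then $y'\in\{y,y^t\}$.*

Put $G_0=L\langle y_0\rangle$, $P_0=H\langle y_0\rangle$ and $B_0=A\langle y_0\rangle$. An abelian subgroup of index $2$ in $P_0$ must contain $A$, so $B_0$ is the only one. Hence $B_0$ is weakly closed in the Sylow subgroup $P_0$ of $G_0$. Burnside's argument, which is Sylow's theorem applied in $C_{G_0}(y)$, shows that $y$ and $y'$ are conjugate in $N_{G_0}(B_0)$.

An element $v$ of odd order in this normalizer lies in $L$, so $[B_0,v]\le B_0\cap L=A$. Since $A$ is cyclic, $v$ centralizes $A$ and $B_0/A$, hence $B_0$. Thus $N_{G_0}(B_0)=C_{G_0}(B_0)P_0$, and the claim follows.

Let $y_0\in B$ represent $a\in X$. By the claim, $Ay_0$ meets at least $h/4$ members of $\Omega_a$, that is, all but at most one.

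If $B$ is abelian, these members are fixed by $X=BL/L$, so all of $\Omega_a$ is fixed. Then $n$ is constantly $h/4+1$, and $d_2(G)=\frac14+\frac1h$.

If $B$ is nonabelian, then at least $3/8$ of the pairs $(a,b)$ have representatives $y_0,y_1\in B$ with $z=[y_0,y_1]\ne1$. Here $z\in A$, and $y^{y_1}=yz$ for all $y\in Ay_0$. By the claim, $b$ fixes the class of $y$ only if $y^t=yz$. This equation has at most $|C_A(t)|=2$ solutions in $Ay_0$, and each such fixed class accounts for two of them. Hence $n(a,b)\le2$, and
$$h\,d_2(G)\le\tfrac58\left(\tfrac h4+1\right)+\tfrac38\cdot2<\tfrac h4.$$
This gives (4) and completes the proof of Theorem 1. ∎

*Proof of Corollary 2.* The table allows only the listed values. They are attained by $\mathrm{PSL}_2(q)$ with Sylow $2$-subgroup of order $2^n$, and by $\mathbb F_4^{\,n}\rtimes\mathbb F_4^\times$.

Now assume $O_{2'}(L)=1$. If $H$ is abelian and $F^*(L)=O_2(L)$, then $L=H\rtimes C_3$. If $H$ is abelian and $L$ has components, these are simple by transfer. The argument in the last case of Proposition 3.1 then shows that $h=4$.

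It remains to treat the cases where $H$ is a four-group or has maximal class. There the list is given by the theorems of Gorenstein–Walter [GW], Brauer–Suzuki [BS] and Alperin–Brauer–Gorenstein [ABG]. ∎

## 5. Proof of Theorem 3

### Part (a)

By (2.1), $|P'|\le p^2$. Suppose the conclusion fails.

By the Alperin–Goldschmidt theorem [AKO, I.3.5], conjugation maps between subgroups of $P$ are composites of restrictions of $G$-automorphisms of $P$ and of essential subgroups. So an essential subgroup $E$ exists. Choose one of largest order, and put
$$N=N_P(E),\qquad V=E/\Phi(E),\qquad A=N_G(E)/EC_G(E).$$

Being essential means that $C_G(E)=Z(E)\times O_{p'}(C_G(E))$, that $S=N/E$ is a Sylow $p$-subgroup of $A$, and that $A$ has a strongly $p$-embedded subgroup. In particular $S\neq1$, $O_p(A)=1$, and $A$ is faithful on $V$. The group
$$\Gamma=N_G(E)/\Phi(E)O_{p'}(C_G(E))$$
is an extension of $V$ by $A$.

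The space $[V,S]$ is the image of $[E,N]\le P'$, so it has order $p$ or $p^2$. If $|[V,S]|=|P'|$, then $P'\le E$. In that case $N=P$, the group $S$ is abelian, and $d_p(G)\le d_p(\Gamma)$.

**Case 1: $[V,S]=\langle a\rangle$ has order $p$.** The elements of $S$ are the maps $x\mapsto x+f(x)a$, where $f$ runs over a space $\Lambda$ of linear forms vanishing at $a$.

Choose $g$ outside a strongly $p$-embedded subgroup containing $S$. Take $1\ne v\in S^g$, say $v:x\mapsto x+f'(x)b$. No nonidentity element of $S$ generates a $p$-group together with $v$. It follows that $f'(a)\ne0$, and that $f(b)\neq0$ for every nonzero $f\in\Lambda$.

Hence $\Lambda=\langle f\rangle$ has order $p$, and
$$V=\langle a,b\rangle\oplus(\ker f\cap\ker f').$$
The group $K=\langle S,v\rangle\cong\mathrm{SL}_2(p)$ acts naturally on the first summand and trivially on the second.

*Suppose $|P'|=p$.* Apply Lemma 2.3 to the preimage of $K$ in $\Gamma$, which contains a Sylow $p$-subgroup. There are $|V|/p^2$ orbits with stabilizer $K$, and $|V|/p^2$ with stabilizer of order $p$. Since $k_p(K)=3$, we get $d_p(G)\le(p+3)/p^3$, a contradiction.

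*Suppose $|P'|=p^2$.* Let $\tau$ generate the diagonal subgroup of $K$, which has order $p-1$. By the Frattini argument, $\tau$ lifts to an element of $N_G(E)$ normalizing $N$. Every essential subgroup has order less than $|N|$, so the resulting automorphism of $N$ is induced by some $w\in N_G(P)$. Replace $w$ by its $p'$-part, which still normalizes $E$ and $N$ and maps to $\tau$.

A power $w^i$ with eigenvalues $\zeta^{\pm1}$ on $\langle a,b\rangle$ acts on $N/E$ as $\zeta^{\pm2}$. So $|P:C_P(w^i)|$ is at least $p^2$ if $\zeta=-1$, and at least $p^3$ if $\zeta\ne\pm1$. Lemma 2.1 and (2.1) give
$$d_p(G)\le\frac1{p-1}\left(\frac{2p^2-1}{p^4}+\frac1{p^2}+\frac{p-3}{p^3}\right)=\frac{4p+1}{p^4}<\frac{p+3}{p^3},$$
a contradiction.

**Case 2: $|[V,S]|=|P'|=p^2$.** If $p=3$, then $d(P)\le17/81<6/27$. So $p\ge5$.

Every $u\in S$ satisfies $(u-1)^3=0$ on $V$. If $A$ were $p$-solvable, Hall and Higman's Theorem B [HH] would show that its elements of order $p$ have minimal polynomial of degree at least $p-1$. So $A$ is not $p$-solvable. In particular $A''\ne1$, and $N_A(S)\ne C_A(S)$ by Burnside's theorem.

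By Lemma 2.3,
$$d_p(G)\le\frac1{|V|}\sum_\lambda\frac{k_p(A_\lambda)}{|S|},\tag{5.1}$$
where the sum is over the $A$-orbits on $V^*=\mathrm{Irr}(V)$, written additively.

*Orbits of length prime to $p$.* Each meets $C=C_{V^*}(S)$, which has order $|V|/p^2$. If $N_A(S)$ acts nontrivially on $C$, there are at most $|C|(p+1)/(2p)$ such orbits. Otherwise $A_\lambda\ge N_A(S)$ for all $\lambda\in C$, so $d_p(A_\lambda)\le(p+1)/(2p)$ by Lemma 2.2. In both cases these orbits contribute at most $(p+1)/(2p^3)$ to (5.1).

*Orbits of length $p$.* Some $u\in S$ permutes such an orbit cyclically. Its members are
$$\lambda_i=\lambda u^i=\lambda+i\mu+\tbinom i2\nu\qquad(i\in\mathbb F_p),$$
where $\mu=\lambda(u-1)\neq0$ and $\nu=\lambda(u-1)^2$. The nonzero vectors among $\lambda,\mu,\nu$ are independent, so some linear form $\phi$ satisfies $\phi(\lambda_i)=i$ for all $i$.

An element $g\in A$ therefore permutes the indices by $i\mapsto\phi(\lambda_ig)$, a polynomial of degree at most $2$. No polynomial of degree exactly $2$ permutes $\mathbb F_p$, so this map is affine. Hence $A''$ fixes the orbit pointwise. Since $A''\ne1$, at most $|V|/p$ vectors lie in orbits of length $p$.

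*All orbits of length divisible by $p$.* By the previous step there are at most $|V|(p+1)/(2p^2)$ of these. Each has $k_p(A_\lambda)/|S|\le1/p$. So they also contribute at most $(p+1)/(2p^3)$.

Thus $d_p(G)\le(p+1)/p^3$, a contradiction. This proves (a).

### Part (b)

The bound equals $c_p(p+1)/(2p)$ and exceeds $(p+3)/p^3$. Suppose $G$ is not $p$-nilpotent. By (a) and Frobenius' theorem, some $p'$-subgroup $W$ of $N_G(P)$ acts nontrivially on $P$.

Let $w\in W$ with $C=C_P(w)<P$. If $C$ were abelian of index $p$, it would be normal, and so centralized by $C[P,w]=P$. This would make $P$ abelian. So $C$ is nonabelian or has index at least $p^2$, and either way $k(C)/|P|\le c_p/p$.

At most half of $W$ centralizes $P$. Lemma 2.1 now gives $d_p(G)\le\frac12(c_p+c_p/p)$, a contradiction.

### Sharpness

By Lemma 2.3, $\mathbb F_p^2\rtimes\mathrm{SL}_2(p)$ has exactly $p+3$ classes of $p$-elements. It fuses central and noncentral elements of its Sylow $p$-subgroup, so (a) is sharp. For (b), take the direct product of the dihedral group of order $2p$ with a nonabelian group of order $p^3$. ∎

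## 6. Hall subgroups

We use Wielandt's theorem [Hu, III.5.8]: if a group has a nilpotent Hall $\sigma$-subgroup $H$, then every $\sigma$-subgroup is conjugate into $H$. The proof below refines an idea from [MN], which is to count the classes that centralize a Sylow subgroup.

*Proof of Theorem 4.* Discarding the primes other than $p,q$ that do not divide $|G|$, we may assume $\pi$ is finite. We use induction on $|\pi|$.

Let $r=\max\pi$, $\sigma=\pi\setminus\{r\}$ and $R\in\mathrm{Syl}_r(G)$. By induction or Sylow's theorem, $G$ has a nilpotent Hall $\sigma$-subgroup $H$. Suppose $G$ has no nilpotent Hall $\pi$-subgroup, so that $H$ centralizes no conjugate of $R$. We show that $d_\pi(G)\le\beta(p,r)$. This is a contradiction, because $\beta(p,r)\le\beta(p,q)$.

Since $c_r<1/(r-1)\le\beta(p,r)$, we may assume that $R$ is abelian.

**Step 1: $G$ is $r$-nilpotent.** By Wielandt's theorem and the Frattini argument, we may assume that $R$ normalizes $H$. It acts nontrivially on the Sylow $s$-subgroup $S$ of $H$ for some $s\in\sigma$.

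For $x\in R$, coprime action shows that $C_S(x)$ is a Sylow $s$-subgroup of $C_G(x)$, and it is normalized by $R$. By Lemma 2.1,
$$k_{\{r,s\}}(G)\le\sum_{x\in R}k_s(C_G(x))\le\frac1{|R|}\sum_{x,y\in R}|C_S(\langle x,y\rangle)|.$$
By (2.2), a summand is at most $|S|/(r+1)$ unless $x,y\in C_R(S)$. Hence
$$d_\pi(G)\le\frac1{r^2}+\frac{1-r^{-2}}{r+1}=\frac1r<\beta(p,r).$$

From now on $G$ is not $r$-nilpotent, so $d_r(G)\le(r+1)/(2r)$ by Lemma 2.2.

**Step 2: good classes.** For an $r$-element $x$, put $\omega(x)=k_\sigma(C_G(x))/|H|\le1$. Then
$$d_\pi(G)=\frac1{|R|}\sum_x\omega(x),$$
summed over representatives of the classes of $r$-elements.

Call $x$ *good* if it centralizes a conjugate of $H$. The number of good classes is at most $k_r(C_G(H))\le|C_G(H)|_r\le|R|/r$.

If $x$ is not good, then $\omega(x)\le1/p$. This is clear if $|C_G(x)|_\sigma<|H|$. Otherwise $C_G(x)$ has no nilpotent Hall $\sigma$-subgroup, by Wielandt's theorem. Then $|\sigma|\ge2$, and induction gives $\omega(x)\le\beta(p,q)\le1/p$.

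Consequently, if $b\ge1/p$ is an upper bound for $\omega$, then
$$d_\pi(G)\le\frac{r+1}{2pr}+\frac{b-1/p}r.$$
The right side equals $\beta(p,r)$ when $p=2$ and $b=1$, and also when $p$ is odd and $b=(p+1)/(2p)$.

It remains to treat the case where $p$ is odd and some $x$ is *exceptional*, meaning that $\omega(x)>(p+1)/(2p)$.

**Step 3: exceptional classes.** An exceptional $x$ is good, so $d_\sigma(C_G(x))=\omega(x)$. By Lemma 2.2, $C_G(x)$ is $s$-nilpotent for every $s\in\sigma$, so it has a normal $\sigma$-complement. By coprime action, a conjugate of $H$ in $C_G(x)$ normalizes a Sylow $r$-subgroup of $C_G(x)$. That subgroup contains $x$, and it is Sylow in $G$ because $R$ is abelian.

We may thus assume $H\le N_G(R)$. By Wielandt's theorem in $N_G(R)$, every exceptional class meets $C_R(H)$. So there are at most $|R|/m$ exceptional classes, where $m=|R:C_R(H)|\ge r$. Since all the primes involved are odd, (2.2) also gives $m\ge2p+1$.

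Nontrivial $H$-orbits on $R$ have length at least $p$, so $d_r(G)\le\frac1m+\frac1p\left(1-\frac1m\right)$. As $(2p+1)(p-2)\ge p^2-2$, it follows that
$$d_r(G)+\frac{p-2}{2m}\le\frac1p+\frac{p^2-2}{2pm}\le\frac12.$$

Now bound $\omega$ by $1/p$, plus $(p-1)/(2p)$ on good classes, plus a further $(p-1)/(2p)$ on exceptional classes. This gives
$$d_\pi(G)\le\frac1p\left(d_r(G)+\frac{p-1}{2r}+\frac{p-1}{2m}\right)\le\frac1p\left(\frac12+\frac{p-1}{2r}+\frac1{2m}\right)\le\frac{p+r}{2pr},$$
as required.

**Sharpness.** The dihedral group of order $2q$ has $d_{\{2,q\}}=\beta(2,q)$.

For odd $p$, Dirichlet's theorem gives a prime $\ell$ with $\ell\equiv1+p\pmod{p^2}$ and $\ell\equiv-1+q\pmod{q^2}$. The group $\mathrm{PSL}_2(\ell)$ has $\{p,q\}$-part $pq$ and no element of order $pq$. It has
$$1+\tfrac{p-1}2+\tfrac{q-1}2=\tfrac{p+q}2$$
classes of $\{p,q\}$-elements. ∎

*Proof of Corollary 5.* If $d_\pi(G)>1/2$, then Theorem 4 (or Sylow's theorem) gives a nilpotent Hall $\pi$-subgroup. It is abelian, because $c_r<1/2$ for odd $r$.

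So in both directions we may assume that $G$ has an abelian Hall $\pi$-subgroup $H$. Put $W=\mathrm{Aut}_G(H)$, a $\pi'$-group. By Wielandt's theorem, applied in $G$ and in the centralizers of elements of $H$, the classes of $\pi$-elements correspond to the $W$-orbits on $H$. Hence
$$d_\pi(G)=\frac1{|W|}\sum_{w\in W}\frac1{|[H,w]|}.$$

If $|W|\ge4$, this is at most $\frac14+\frac34\cdot\frac13=\frac12$. If $|W|=3$, then $3\notin\pi$, and it is at most $\frac13+\frac23\cdot\frac15<\frac12$. If $|W|\le2$, it equals $\frac12+\frac1{2|[H,W]|}$, and $|[H,W]|=|G'|_\pi$ by the focal subgroup theorem. ∎

## References

[ABG] J. L. Alperin, R. Brauer, D. Gorenstein, *Finite groups with quasi-dihedral and wreathed Sylow 2-subgroups*, Trans. Amer. Math. Soc. 151 (1970), 1–261.

[AKO] M. Aschbacher, R. Kessar, B. Oliver, *Fusion Systems in Algebra and Topology*, Cambridge Univ. Press, 2011.

[At] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, *Atlas of Finite Groups*, Oxford Univ. Press, 1985.

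[BS] R. Brauer, M. Suzuki, *On finite groups of even order whose 2-Sylow group is a quaternion group*, Proc. Nat. Acad. Sci. USA 45 (1959), 1757–1759.

[FG] J. Fulman, R. Guralnick, *Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements*, Trans. Amer. Math. Soc. 364 (2012), 3023–3070.

[GLS] D. Gorenstein, R. Lyons, R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, Amer. Math. Soc., 1998.

[GW] D. Gorenstein, J. H. Walter, *The characterization of finite groups with dihedral Sylow 2-subgroups I–III*, J. Algebra 2 (1965).

[HH] P. Hall, G. Higman, *On the p-length of p-soluble groups and reduction theorems for Burnside's problem*, Proc. London Math. Soc. (3) 6 (1956), 1–42.

[HMM] N. N. Hung, A. Maróti, J. Martínez, *Conjugacy classes of π-elements and nilpotent/abelian Hall π-subgroups*, Pacific J. Math. 323 (2023), 185–204.

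[Hu] B. Huppert, *Endliche Gruppen I*, Springer, 1967.

[K] P. B. Kleidman, *The maximal subgroups of the Chevalley groups $G_2(q)$ with $q$ odd, the Ree groups ${}^2G_2(q)$, and their automorphism groups*, J. Algebra 117 (1988), 30–71.

[MN] A. Maróti, H. N. Nguyen, *On the number of conjugacy classes of π-elements in finite groups*, Arch. Math. (Basel) 102 (2014), 101–108.

[TV] H. P. Tong-Viet, *Conjugacy classes of p-elements and normal p-complements*, arXiv:2002.04443 (2020).
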